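# A short proof that classical logic does not split into disjoint fragments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caleiro, Marcelino and Marcos proved that merging Hilbert calculi for two disjoint, functionally incomplete fragments of classical propositional logic yields full classical logic only if all connectives of one fragment are constantly true. We give a short, self-contained proof of their characterization. One four-valued valuation and two classically valid inferences handle all the negative cases at once. We use neither the structure theory of fibred logics nor Post's classification of clones.

## 1. The theorem and its history

### Definitions

Let $\Sigma_1,\Sigma_2$ be disjoint sets of connectives, possibly infinite. Each connective has a Boolean truth function, which we denote by the same letter. Nullary connectives are allowed. A connective is *top-like* if its truth function is constantly $1$.

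Let $L$ be the set of formulas over $\Sigma=\Sigma_1\cup\Sigma_2$ in denumerably many variables, and let $\models$ be classical consequence on $L$. A formula is *$\Sigma_i$-headed* if its main connective belongs to $\Sigma_i$. A *$\Sigma_i$-rule* is a valid inference $\Delta\models A$ all of whose connectives belong to $\Sigma_i$.

The *fibring* $\vdash$ of the two fragments is the least substitution-invariant consequence relation on $L$ containing all $\Sigma_1$-rules and all $\Sigma_2$-rules. It is the logic obtained by merging complete Hilbert calculi for the fragments. Explicitly, call $T\subseteq L$ *closed* if it is closed under all substitution instances in $L$ of these rules. Then $\Gamma\vdash A$ if and only if every closed set containing $\Gamma$ contains $A$. Clearly ${\vdash}\subseteq{\models}$. The fibring is *classical* if ${\vdash}={\models}$.

A *clone* is a set of Boolean functions that contains the projections and is closed under composition. Write $[F]$ for the clone generated by $F$, counting nullary connectives as constant functions. The set $F$ is *functionally complete* if $[F]$ contains every Boolean function.

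Put $x\nrightarrow y=x\wedge\neg y$. Let $\theta_k$ be the $(k+1)$-ary function that is true when at least $k$ of its arguments are true. As in [1], put
$$\mathbb D=[\theta_2,\neg],\qquad \mathbb T_0^\infty=[\nrightarrow],\qquad \mathbb T_0^k=[\nrightarrow,\theta_k]\quad(k\ge1).$$

> **Main Theorem** ([1, Theorem 3]). Suppose that $\Sigma$ is functionally complete and that neither $\Sigma_1$ nor $\Sigma_2$ is. The fibring is classical if and only if, for some $\{i,j\}=\{1,2\}$, all connectives of $\Sigma_j$ are top-like and $[\Sigma_i]$ is one of $\mathbb D$, $\mathbb T_0^\infty$, $\mathbb T_0^k$ $(k\geq1)$.

In [1] the condition on $\Sigma_j$ is written $[\Sigma_j]=\mathbb{UP}_1$, where $\mathbb{UP}_1$ is introduced as the clone of top-like connectives. We state it as the abstract and introduction of [1] do. The projections that formally belong to every clone cannot be admitted as primitive connectives of $\Sigma_j$: by Theorem 1 below, the fibring of $\{\nrightarrow\}$ with $\{\top,\mathrm{id}\}$ is not classical.

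### Previous proofs

The proof in [1] first classifies the fibrings of two single connectives. It uses:

- a structure theorem for consequence in disjoint fibrings, taken from [3];
- a transfer result for conservative extensions;
- infinite families of pairwise inequivalent formulas;
- a twelve-case analysis of $\bot$, based on Post's lattice [6, 7].

A further case analysis passes from single connectives to sets, and the list of clones is read off Post's lattice.

The later journal treatment [2] characterizes the classical fibrings of arbitrary disjoint sets of Boolean connectives. It relies on Post's classification, on Rautenberg's axiomatizations [8], and on the semantics of fibring by non-deterministic matrices [4], which was subsequently generalized in [5]. I know of no simpler proof than those in [1, 2].

### What is new

The contribution is the proof. Section 2 proves the following statement directly, without assuming that the two fragments are incomplete.

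> **Theorem 1.** If $\Sigma$ is functionally complete, the fibring is classical if and only if $\Sigma_1$ or $\Sigma_2$ consists of top-like connectives.

The new idea is to use functional completeness at the start. It provides a mixed formula for disjunction, whose form we never need to know. With it we write down two valid inferences that one fixed valuation cannot both preserve. No classification of connectives is needed, and $\bot$ is not a special case.

Section 3 derives the list of clones from first principles, which completes the proof of the Main Theorem. The only outside theorem used is compactness of classical propositional logic.

Section 4 is not needed for the Main Theorem. It shows that the same method also gives a short proof of the classification when $\Sigma$ need not be functionally complete.

## 2. Proof of Theorem 1

A map $v:L\to\{0,1\}$ *respects* $\Sigma_i$ if
$$v(c(A_1,\dots,A_n))=c(v(A_1),\dots,v(A_n))$$
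for all $c\in\Sigma_i$ and $A_1,\dots,A_n\in L$. For two maps $u,w:L\to\{0,1\}$, let $uw$ be their pointwise product and put
$$T(u,w)=\{A\in L: u(A)=w(A)=1\}.$$

**Lemma 2.** *If $u$ and $w$ respect $\Sigma_1$, and $uw$ respects $\Sigma_2$, then $T(u,w)$ is closed.*

*Proof.* If $v$ respects $\Sigma_i$ and $\sigma$ is a substitution, then $A\mapsto v(A^\sigma)$ is a classical valuation on $\Sigma_i$-formulas. So $v^{-1}(1)$ is closed under all instances of $\Sigma_i$-rules. Now note that $T(u,w)=u^{-1}(1)\cap w^{-1}(1)=(uw)^{-1}(1)$. ∎

(This is a four-valued instance of the easy, soundness half of the strict product construction of [4].)

### Necessity

Suppose that both sets contain a connective that is not top-like. By functional completeness we can choose three formulas.

- Some connective $f$ is not monotone, say $f\in\Sigma_1$. Fixing all but one of its arguments at suitable constants turns $f$ into negation. Write the variable $p$ for each constant $0$, the variable $q$ for each constant $1$, and $X$ in the remaining place. Call the result $N(X)$.
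- Some $g\in\Sigma_2$ takes the value $0$. Applying $g$ to suitable tautologies and contradictions gives a $\Sigma_2$-headed contradiction $B$. If $g$ is nullary, then $B=g$.
- Some formula $D(p,q)\in L$ expresses $p\vee q$.

Since $D(p,B)$ is classically equivalent to $p$, we have
$$q\models D(p,q)\qquad\text{and}\qquad N(p)\models N(D(p,B)).\tag{1}$$

Define $u$ and $w$ by recursion on formulas. Both are $0$ at $p$ and $1$ at all other variables, and both follow the truth tables of $\Sigma_1$. For $A=c(A_1,\dots,A_n)$ with $c\in\Sigma_2$, put
$$u(A)=1,\qquad w(A)=c\bigl(uw(A_1),\dots,uw(A_n)\bigr).\tag{2}$$
Then $uw$ respects $\Sigma_2$, so $T(u,w)$ is closed.

For $v\in\{u,w\}$ and every formula $X$ we have $v(N(X))=1-v(X)$. Hence $T(u,w)$ contains both premises in (1).

The map $u$ is truth-functional, since it simply reads every connective of $\Sigma_2$ as the constant $1$. As $u(q)=1=u(B)$, it follows that
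$$u(D(p,q))=u(D(p,B))=1-u\bigl(N(D(p,B))\bigr).$$
So $T(u,w)$ omits one of the conclusions in (1), and the fibring is not classical.

### Sufficiency

Suppose that all connectives of $\Sigma_2$ are top-like, and let $\Gamma\models A$. By compactness we may assume that $\Gamma$ is finite.

We use the usual skeleton construction [1, 3]. In $\Gamma$ and $A$, replace each outermost $\Sigma_2$-headed subformula $E$ by a fresh variable $x_E$. This gives $\Sigma_1$-formulas $\Gamma'$ and $A'$. Let $V$ be the set of new variables.

Every $E$ is a tautology, so $\Gamma'\cup V\models A'$, and this is a $\Sigma_1$-rule. Substituting back derives $A$ from $\Gamma$ and the formulas $E$. Each $E$ is an instance of a premise-free $\Sigma_2$-rule $\models c(p_1,\dots,p_n)$. Hence $\Gamma\vdash A$. ∎

## 3. The list of clones

Call a clone $C$ *rich* if $C\cup\{1\}$ is functionally complete. Under the hypotheses of the Main Theorem, if $\Sigma_j$ consists of top-like connectives, then $[\Sigma_i]$ is rich and incomplete. The Main Theorem therefore follows from Theorem 1 and the next proposition.

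The proposition is part of Post's classification, from which [1] quotes it. We prove it to keep the paper self-contained. The induction in Case 2 is the familiar near-unanimity argument (compare [9]).

**Proposition 3.** *A rich, functionally incomplete clone $C$ is one of $\mathbb D$, $\mathbb T_0^\infty$, $\mathbb T_0^k$ $(k\ge1)$.*

*Proof.* Every rich clone has the following two properties.

**(R1)** For each Boolean function $h(\bar x)$, with $\bar x$ possibly empty, it contains an $H$ with $H(1,\bar x)=h(\bar x)$. To see this, replace the constant $1$ by a new variable in a term for $h$.

**(R2)** If it contains $\wedge$ and $f$, then it contains every $h\le f$. Indeed, $h=f\wedge H(f,\bar x)$.

Since $C$ is incomplete, $1\notin C$. By (R1), $C$ contains a unary $H$ with $H(1)=0$. So $\neg\in C$ or $0\in C$.

**Case 1: $\neg\in C$.** Then $C$ contains neither constant. Every $f\in C$ is self-dual, that is, $f(\neg\bar a)=\neg f(\bar a)$ for all $\bar a$. Otherwise, substituting $x$ and $\neg x$ for its arguments would produce a constant.

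A self-dual function $H$ is determined by $H(1,\bar x)$. So by (R1), a rich clone of self-dual functions contains all self-dual functions. This applies to $C$. It also applies to $\mathbb D$, whose generators are self-dual and which is rich because $\theta_2(1,x,y)=x\vee y$. Hence $C=\mathbb D$.

**Case 2: $0\in C$.** Then $f(\bar0)=0$ for every $f\in C$, since $1\notin C$.

The clone $\mathbb T_0^\infty$ contains $x\wedge y=x\nrightarrow(x\nrightarrow y)$, and it is rich because $1\nrightarrow x=\neg x$. By (R2), it contains every function bounded above by a variable.

Take $K\in C$ with $K(1,x,y)=x\wedge y$. If $K(0,0,1)=0$, then $K(x,x,y)=x\wedge y$. Otherwise $K(y,0,x)=x\nrightarrow y$. Either way $\wedge\in C$. Thus (R2) applies to $C$, and $\mathbb T_0^\infty\subseteq C$.

For a function $h$ of positive arity, let $m(h)$ be the least number of tuples in $h^{-1}(1)$ whose coordinatewise meet is $\bar0$. If no such tuples exist, put $m(h)=\infty$; then $h$ is bounded by a variable. So if $m$ is infinite throughout $C$, we have $C=\mathbb T_0^\infty$.

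Otherwise let $k+1$ be the minimum of $m$ on $C$, attained by $f\in C$ and tuples $\bar a^0,\dots,\bar a^k$. Here $k\ge1$, because $f(\bar0)=0$. We show that $C=\mathbb T_0^k$.

*First, $\theta_k\in C$.* For $\bar y=(y_0,\dots,y_k)$ define
$$\bar s(\bar y)=\begin{cases}\bar a^j&\text{if $y_j$ is the only zero of $\bar y$},\\ \bar a^0&\text{if $\bar y$ has no zero},\\ \bar0&\text{otherwise.}\end{cases}$$
For each coordinate $l$ there is a $j$ with $a^j_l=0$. Then $s_l(\bar y)\le y_j$, so $s_l\in C$. Since $\theta_k(\bar y)\le f(\bar s(\bar y))$, property (R2) gives $\theta_k\in C$.

*Second, every $h$ with $m(h)>k$ lies in $\mathbb T_0^k$.* Use induction on $|h^{-1}(1)|$. If this number is at most $k$, then $h$ is bounded by a variable. Otherwise choose $k+1$ distinct tuples in $h^{-1}(1)$, and obtain $h_j$ from $h$ by changing its value at the $j$-th tuple to $0$. Since $m(h_j)\ge m(h)$, each $h_j$ lies in $\mathbb T_0^k$. So does $h=\theta_k(h_0,\dots,h_k)$. ∎

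This completes the proof of the Main Theorem.

## 4. Supplement: dropping functional completeness

Lemma 2 also settles the general problem, which was solved for two connectives in [1, Theorem 2] and for sets of connectives in [2].

Call $f$ *conjunctive* if $f(\bar a\wedge\bar b)=f(\bar a)\wedge f(\bar b)$ for all $\bar a,\bar b$. Equivalently, $f$ is constant or is the conjunction of some of its arguments. These are the connectives that [1] calls "not very significant".

The clone $[\leftrightarrow]$ consists of the functions that are affine over $\mathbb F_2$ and satisfy $f(\bar1)=1$. They obey $f(\bar a\leftrightarrow\bar b)=f(\bar a)\leftrightarrow f(\bar b)$.

**Theorem 4.** *For arbitrary disjoint $\Sigma_1,\Sigma_2$, the fibring is classical if and only if, after possibly exchanging the two sets, one of the following holds:*

- **(a)** *all connectives of $\Sigma_2$ are top-like;*
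- **(b)** *all connectives of $\Sigma$ are conjunctive;*
- **(c)** *$[\Sigma_1]\subseteq[\leftrightarrow]$, and $\Sigma_2$ consists of exactly one nullary $\bot$ and any number of top-like connectives.*

### Sufficiency

Case (a) was proved in Section 2 without using functional completeness.

For (b), let $\Gamma\nvdash A$, and let $v$ be the characteristic function of $\{E:\Gamma\vdash E\}$. A formula headed by a constantly false connective derives everything, so $v$ is $0$ on it. Any other compound formula is interderivable with the set, possibly empty, of arguments that its head conjoins. Thus $v$ respects $\Sigma$, and $\Gamma\not\models A$.

For (c), let $\Gamma\models A$ with $\Gamma$ finite. Form $\Gamma',A',V$ as in Section 2, and put $z=x_\bot$ and $\Delta=\Gamma'\cup(V\setminus\{z\})$. Every assignment satisfying $\Delta$ with $z=0$ satisfies $A'$.

If there is no such assignment, then $\Delta\models z$. Substituting back gives $\Gamma\vdash\bot$, and so $\Gamma\vdash A$.

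Otherwise fix such an assignment $a$, and let $b$ satisfy $\Delta$ with $z=1$. The pointwise assignment $a\leftrightarrow b$ satisfies $\Delta$ with $z=0$. Thus both $a$ and $a\leftrightarrow b$ satisfy $A'$, and hence so does $b$. Therefore $\Delta\models A'$, and substituting back gives $\Gamma\vdash A$.

### Necessity

Suppose that the fibring is classical and that (a) and (b) fail in both orders. We may assume that some $f\in\Sigma_1$ is not conjunctive. Fix $\bar a,\bar b$ with $f(\bar a\wedge\bar b)\ne f(\bar a)\wedge f(\bar b)$.

**Step 1: $\Sigma_2$ is as in (c).** Let $f$ act coordinatewise on pairs of bits. It returns $(1,1)$ on exactly one of the two argument lists
$$\bigl((a_l,b_l)\bigr)_l\qquad\text{and}\qquad\bigl((a_lb_l,a_lb_l)\bigr)_l.$$
These lists have $(1,1)$ in the same places. Passing from one to the other one place at a time, we find a context $F(X)=f(r_1,\dots,X,\dots,r_n)$, pair values for its variables $r_l$, and pairs $s,s'\ne(1,1)$ such that $F(s)=(1,1)\ne F(s')$.

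Suppose that $B,B'$ are distinct compound $\Sigma_2$-formulas that are classically equivalent and are not tautologies. We may assume that they avoid the variables $r_l$. Give $(u,w)$ the chosen values at the $r_l$. On the other variables, let $u=w$ be an assignment falsifying $B$ and $B'$. Extend $(u,w)$ by the truth tables of $\Sigma_1$ and by (2), except that $B$ receives $s$ and $B'$ receives $s'$.

By induction, $uw$ gives every subformula of $B$ and $B'$ its classical value, so $uw$ still respects $\Sigma_2$. The closed set $T(u,w)$ contains $F(B)$ and omits the classically equivalent $F(B')$. Hence no such $B,B'$ exist.

This excludes two distinct nullary false connectives in $\Sigma_2$. It also excludes any non-top-like $g\in\Sigma_2$ of positive arity. For such a $g$, put $G(X)=g(X,p_2,\dots,p_t)$ and take the iterates $B=G^2(p_1)$ and $B'=G^4(p_1)$. They qualify because every map $e:\{0,1\}\to\{0,1\}$ satisfies $e^2=e^4$, and $e^2(0)=0$ unless $e$ is constantly $1$. Since (a) fails, Step 1 follows.

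**Step 2: $[\Sigma_1]\subseteq[\leftrightarrow]$.** Let $u$ be as in Section 2, so that $u(p)=0$ and $u(q)=u(\bot)=1$. Let $w$ be the classical valuation making all variables true. All connectives of $\Sigma_2$ are constant, so $uw$ respects $\Sigma_2$. Thus $T=T(u,w)$ is closed, and hence closed under $\models$. It contains $q$ and omits $p$.

We claim that disjunction is not definable from $\Sigma_1$ and the constants $0,1$. Otherwise, writing $\bot$ for $0$ and $q$ for $1$ gives a formula $D(X,Y)$ with
$$q\models D(p,q)\qquad\text{and}\qquad q,\ D(p,\bot)\models p.$$
The first inference gives $u(D(p,\bot))=u(D(p,q))=1$. Also $w(D(p,\bot))=1$, so the second gives $p\in T$, a contradiction.

If $f$ were monotone, then $f(\bar a)=f(\bar b)=1$ and $f(\bar a\wedge\bar b)=0$. Putting $1,x,y,0$ in the places where $(a_l,b_l)$ is respectively $(1,1),(1,0),(0,1),(0,0)$ would define $x\vee y$. So $f$ is not monotone, and with constants it defines negation.

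Suppose that some connective of $\Sigma_1$ is not affine. In its multilinear polynomial over $\mathbb F_2$, choose a monomial of least degree among those of degree at least $2$. Set the variables outside it to $0$, and all but two of its variables to $1$. The result has the form $xy+\alpha x+\beta y+\gamma$, which together with negation defines disjunction. So all connectives of $\Sigma_1$ are affine.

Finally, suppose that $h(\bar1)=0$ for some $h\in\Sigma_1$. Form $N(X)$ from $f$ as in Section 2, but write $h(q,\dots,q)$ for the constant $0$. Then $q\models N(\bot)$, whereas $u(N(\bot))=1-u(\bot)=0$. This contradicts the closure of $T$ under $\models$. Hence (c) holds. ∎
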